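\documentclass{llncs}
\usepackage{amssymb,amsmath}
\newtheorem{observation}{Observation}
\newtheorem{conj}{Conjecture}
\newtheorem{clm}{Claim}
\newcommand{\Missing}{\mathrm{Missing}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newenvironment{claimproof}{\par\noindent\textit{Proof of claim.}}{\hfill$\lhd$\medskip\par}

\begin{document}
\title{The chromatic index of graphs whose maximum degree slightly exceeds their degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
The \emph{chromatic index} $\chi'(G)$ of a graph $G$ is the least number of matchings that cover its edges. It equals either the maximum degree $\Delta(G)$ or $\Delta(G)+1$. A graph is \emph{$k$-degenerate} if it has no subgraph of minimum degree greater than $k$. Vizing showed in 1965 that $\chi'(G)=\Delta(G)$ for every $k$-degenerate graph $G$ with $\Delta(G)\geq 2k$. We show that $2k$ can be replaced by $k+O(\sqrt{k}\,(\ln k)^{5/2})$. The conclusion can fail when $\Delta(G)$ is just below $k+\sqrt{k}$, so the optimal threshold in Vizing's result is $k+k^{1/2+o(1)}$. Bruhn, Gellert and Lang conjectured that $\Delta(G)\geq k+\sqrt{k}$ suffices for graphs of treewidth $k$. Our result proves this up to a polylogarithmic factor in the second term, and does so for all $k$-degenerate graphs. The proof adapts the use of pivots and of temporary identifications by Basavaraju, Bishnu, Francis and Pattanayak, and combines it with random Kempe changes.
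\end{abstract}

\section{Introduction}
Throughout, graphs are finite and have no loops or parallel edges. We write $V(G)$ and $E(G)$ for the vertices and edges of a graph $G$, $N(v)$ for the set of neighbors of a vertex $v$, and $\Delta(G)$, or simply $\Delta$, for the maximum degree.

An assignment of colors to edges is \emph{proper} if edges with a common end receive different colors. The \emph{chromatic index} $\chi'(G)$ is the least number of colors in a proper edge coloring of $G$. Vizing~\cite{Vizing64} proved that $\chi'(G)\in\{\Delta,\Delta+1\}$. The graph is of \emph{class 1} in the first case and of \emph{class 2} in the second. Telling the two classes apart is NP-hard~\cite{Holyer}, so one looks for natural conditions that force a graph to be of class~1.

\subsubsection{Degenerate graphs.}
One of the oldest such conditions concerns \emph{$k$-degenerate} graphs, that is, graphs with no subgraph of minimum degree greater than $k$. Vizing~\cite{Vizing65} (see also~\cite{ZN}) showed that a $k$-degenerate graph with $\Delta\geq 2k$ is of class~1. Let $f(k)$ be the least integer such that every $k$-degenerate graph with $\Delta\geq f(k)$ is of class~1. The problem we study is how $f(k)$ grows. To our knowledge, the constant $2$ in the bound $f(k)\leq 2k$ has not been improved.

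The question has received particular attention for graphs of treewidth $k$, which form a subclass of the $k$-degenerate graphs.

\begin{conj}[Bruhn, Gellert and Lang~\cite{BGL}]\label{conj:bgl}
Every graph of treewidth $k$ with $\Delta\geq k+\sqrt{k}$ is of class 1.
\end{conj}

Bruhn, Gellert and Lang proved the fractional version of their conjecture, and showed that $\Delta\geq 2k-1$ suffices for graphs of treewidth $k\geq 4$. We also recall an approximate version for treewidth, with $\Delta\geq(1+\varepsilon)k$ and $k$ large, being credited to Lang; we have not verified that attribution and do not use the result.

A related line of work bounds the average degree of minimal graphs of class~2; see for example Woodall~\cite{Woodall}. Such bounds alone cannot take the threshold substantially below $2k$. Indeed, for even $\Delta\leq 2k$, the $(\Delta/2)$-th power of a long path is $k$-degenerate and has average degree arbitrarily close to $\Delta$.

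\subsubsection{Our results.}
We prove that there is an absolute constant $K$ such that, for all $k\geq 2$,
\[
k+\sqrt{k}-1\;\leq\; f(k)\;\leq\; k+K\sqrt{k}\,(\ln k)^{5/2}.
\]
The upper bound is the new part; the lower bound comes from a standard example. Thus $f(k)=k+k^{1/2+o(1)}$, which determines both the leading term and the exponent of the second term. It follows that Conjecture~\ref{conj:bgl} holds with $\sqrt{k}$ replaced by $K\sqrt{k}(\ln k)^{5/2}$. We also obtain that every graph of class~2 has a subgraph of minimum degree $\Delta-O(\sqrt{\Delta}(\ln\Delta)^{5/2})$.

The proof develops an idea that Basavaraju, Bishnu, Francis and Pattanayak~\cite{BBFP} used for the linear arboricity of 3-degenerate graphs. They delete the edges joining a \emph{pivot} to its neighbors of small degree, and later restore these edges by permuting the colors available at the pivot. An arbitrary coloring of the smaller graph need not allow this. They therefore strengthen the induction hypothesis and identify vertices of degree~1 in pairs, which forces a relation between the colors of two pendant edges. Afterwards the identification is undone.

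We too insert pivots one at a time. The relation we need is that the ends of each edge still to be inserted miss a common color. We represent missing colors by pendant edges, and keep their colors evenly distributed by random Kempe changes. This gives the relation for all but a few edges at each vertex. For each exceptional edge we fuse two pendant edges of the same color, so that later Kempe changes cannot separate them, and we undo the fusion once the edge stops being exceptional. The exceptional edges are recomputed at every step and do not accumulate. This is why the bound does not depend on the number of vertices.

The use of Kempe changes to even out an edge coloring is classical; see for example~\cite{BKLS}. Gajjala and Khan~\cite{GK} recently used them to coordinate the colors missing at the two ends of an edge in a weighted edge coloring problem.

We do not know whether the logarithmic factor can be removed. In particular, we do not prove Conjecture~\ref{conj:bgl} in its exact form.

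\section{Notation and preliminaries}
Our colors are the elements of $\Z_\Delta$, the integers modulo $\Delta$. A \emph{partial coloring} is a proper coloring of some of the edges. Given a partial coloring, $\Missing(v)$ is the set of colors that appear on no edge at $v$.
\medskip

\noindent\textbf{Pivots.}
Let $G$ be $k$-degenerate. Repeatedly deleting a vertex of minimum degree and reversing the order gives an ordering $v_1,\ldots,v_n$ of $V(G)$ in which every vertex has at most $k$ earlier neighbors. We fix such an ordering. Let $V_j=\{v_j,\ldots,v_n\}$, so that $V_{n+1}=\emptyset$, and let $D(y)$ be the set of neighbors of $y$ that come after $y$.

In the graph formed by the edges that meet $\{v_1,\ldots,v_j\}$, every vertex of $D(v_j)$ has degree at most $k$. In the language of~\cite{BBFP}, $v_j$ is therefore a pivot of that graph, and its edges to $D(v_j)$ are \emph{pivot edges}.
\medskip

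\noindent\textbf{Pendant edges and Kempe chains.}
If $\alpha\in\Missing(v)$, we may join $v$ to a new vertex of degree~1 by an edge of color $\alpha$. We reserve the name \emph{pendant edge} for edges added in this way.

Let $\pi$ be a permutation of the colors that is its own inverse. A \emph{$\pi$-chain} is a component of the graph formed by the edges of colors $\alpha$ and $\pi(\alpha)$, where $\alpha\neq\pi(\alpha)$. To \emph{switch} the chain is to exchange the two colors on it. Each chain is a path or a cycle, and different chains share no edges. This gives the following.

\begin{observation}\label{obs:chains}
Switching any collection of $\pi$-chains preserves properness. Each $\pi$-chain contains at most two pendant edges.
\end{observation}

\noindent\textbf{Probabilistic tools.}
We use the Local Lemma and a Chernoff bound.

\begin{lemma}[Erd\H{o}s and Lov\'asz~\cite{EL}]\label{lem:lll}
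Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that each event has probability at most $q$ and shares a variable with at most $d$ other events, where $d\geq 1$. If $4qd\leq 1$, then with positive probability none of the events occurs.
\end{lemma}

\begin{lemma}\label{lem:chernoff}
Let $X$ be a sum of independent random variables. Suppose that each of them either takes values in $[0,2]$, or is the sum of a uniform sample of fixed size drawn without replacement from a finite list of numbers in $[0,2]$. Then for $0<\varepsilon\leq 1$ and $a\geq 0$,
\[
\Pr\bigl(|X-\E X|>\varepsilon\,\E X+a\bigr)\leq 2e^{-\varepsilon a/2}.
\]
\end{lemma}
\begin{proof}
For a summand $Y$ of the first kind and any real $\theta$, convexity gives $\E e^{\theta Y/2}\leq\exp((e^\theta-1)\E Y/2)$. The same holds for the second kind, because the expectation of a continuous convex function of a sample sum does not decrease if we sample with replacement instead~\cite[Theorem~4]{Hoeffding}. By independence the inequality holds for $X$. Now apply Markov's inequality with $\theta=\pm\varepsilon$, using $e^\theta-1\leq\theta+\theta^2$ for $|\theta|\leq 1$.\hfill\qed
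\end{proof}

\noindent\textbf{Coloring from sparse lists.}
The second half of the next proof is the standard Local Lemma argument for list coloring; see Reed~\cite{Reed}.

\begin{lemma}\label{lem:lists}
Let $d$ be a positive integer and let $Q$ be a graph in which each edge $e$ has a list $L(e)$ of at least $36d$ colors. Suppose that
\[
\sum_{e\in F}|L(e)\cap C|\leq d\,(|F|+|C|)
\]
whenever $F$ is a set of edges at one vertex and $C$ is a set of colors. Then $Q$ has a proper edge coloring from these lists.
\end{lemma}
\begin{proof}
For each vertex $y$, form the bipartite graph $I_y$ that joins each edge $e$ at $y$ to the colors in $L(e)$. Every subgraph of $I_y$ has average degree at most $2d$. Hence $I_y$ is $2d$-degenerate and can be oriented with all out-degrees at most $2d$.

Delete $\alpha$ from $L(e)$ if $I_y$ has an arc from $e$ to $\alpha$ for one of the ends $y$ of $e$. Each list loses at most $4d$ colors, and each color now lies in at most $2d$ lists at any vertex. Shorten all lists to exactly $32d$ colors, and let each edge choose from its list uniformly and independently.

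For two adjacent edges and a color in both their lists, the event that both choose this color has probability $(32d)^{-2}$. An edge is involved in at most $32d\cdot 4d$ such events, so each event shares a variable with at most $256d^2$ others. Lemma~\ref{lem:lll} applies.\hfill\qed
\end{proof}

\noindent\textbf{Mixing the colors.}
Put $\ell=\lceil\log_2\Delta\rceil+3$ and $R=2\ell$. For $j\geq 1$ and $\alpha\in\Z_\Delta$, define
\[
\pi_j(\alpha)=2^{(j-1)\bmod\ell}-\alpha .
\]
Each $\pi_j$ is its own inverse. Start from a color $\alpha$ and go through $\pi_j,\ldots,\pi_{j+i-1}$ in order, applying each one independently with probability $1/2$. Let $P_{j,i}(\alpha,C)$ be the probability that the final color is in the set $C$. Thus $P_{j,0}(\alpha,C)$ is the indicator of $\alpha\in C$, and for $i\geq 1$,
\begin{equation}\label{eq:step}
P_{j,i}(\alpha,C)=\tfrac12P_{j+1,i-1}(\alpha,C)+\tfrac12P_{j+1,i-1}(\pi_j(\alpha),C).
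\end{equation}
Every outcome of the random choices permutes the colors, so
\begin{equation}\label{eq:sum}
\sum_{\alpha\in\Z_\Delta}P_{j,i}(\alpha,C)=|C|.
\end{equation}

\begin{lemma}\label{lem:mix}
For all $j$, $\alpha$ and $C$, we have $\frac{3|C|}{4\Delta}\leq P_{j,R}(\alpha,C)\leq\frac{5|C|}{4\Delta}$.
\end{lemma}
\begin{proof}
For $1\leq i\leq\ell$, the $2^i$ equally likely results of going through $\pi_1,\ldots,\pi_i$ are, with multiplicity,
\[
\alpha+x\quad(0\leq x<2^{i-1})\qquad\text{and}\qquad x-\alpha\quad(1\leq x\leq 2^{i-1}).
\]
This is clear for $i=1$. It follows in general by induction, because the map $\beta\mapsto 2^i-\beta$ sends these values to $x-\alpha$ with $2^{i-1}<x\leq 2^i$ and to $\alpha+x$ with $2^{i-1}\leq x<2^i$.

For $i=\ell$ we obtain two runs of $2^{\ell-1}$ consecutive residues. The probability of each color therefore differs from $1/\Delta$ by at most $2^{1-\ell}\leq 1/(4\Delta)$, and so $P_{1,\ell}(\alpha,C)$ satisfies the stated bounds.

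Any $R$ consecutive permutations contain $\pi_1,\ldots,\pi_\ell$ as a consecutive block. Condition on the choices made outside this block. The earlier choices only change $\alpha$, and the later ones only replace $C$ by a set of the same size. The bounds follow.\hfill\qed
\end{proof}

\section{Chromatic index of $k$-degenerate graphs}
We first set up the strengthened induction hypothesis. We then prove the upper bound on $f(k)$, and finish with the lower bound.

\subsection{Some preliminary definitions}\label{sec:defs}
For $\Delta\geq 2$, with $R$ as above, let
\[
\lambda=250R^2\lceil\ln\Delta\rceil,\qquad t=4000\lambda,\qquad h=\bigl\lceil 2\sqrt{t\Delta}\,\bigr\rceil,\qquad p=h/\Delta .
\]
We shall often use that $ph\geq 4t$. There is an absolute constant $K_0$ such that
\begin{equation}\label{eq:size}
(R+2)h\leq K_0\sqrt{\Delta}\,(\ln\Delta)^{5/2}\qquad\text{for all }\Delta\geq 2.
\end{equation}

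Let $G$ be a $k$-degenerate graph of maximum degree $\Delta\geq k+(R+2)h$. Then $\Delta\geq h\geq 2\sqrt{t\Delta}$, so $\Delta\geq 4t\geq 10^6R$. In particular,
\begin{equation}\label{eq:union}
(R+1)\sum_{w\geq 1}(2\Delta)^w\cdot 2\Delta^{-6w}+\Delta\cdot 2\Delta^{-6}\leq(8R+10)\Delta^{-5}\leq\Delta^{-4}.
\end{equation}

For $y\in V_j$, a \emph{$j$-test at $y$} is a triple $T=(Z,C,w)$, where $C$ is a set of colors, of one of the following two kinds:
\begin{itemize}
\item $Z\subseteq N(y)\cap V_j$, both $Z$ and $C$ are nonempty, and $w=|Z|+|C|$;
\item $Z=D(y)$, $|C|=1$, and $w=1$.
\end{itemize}
We call $w$ the \emph{weight} of $T$, and put $m(T)=p|Z||C|$. There are at most $(2\Delta)^w$ tests of weight $w$ at $y$. Every $(j+1)$-test is also a $j$-test.

A \emph{reserve} on $V_j$ is a function $B$ that assigns a set $B(z)$ of exactly $h$ colors to each $z\in V_j$. For a $j$-test $T=(Z,C,w)$ and $0\leq i\leq R$, let
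\[
W_{j,i}(B,T)=\sum_{z\in Z}\ \sum_{\alpha\in B(z)}P_{j,i}(\alpha,C).
\]
This forecasts how many of the colors reserved at vertices of $Z$ will lie in $C$ after $i$ more steps of mixing. We call $B$ \emph{$(j,i)$-balanced} if every $j$-test $T=(Z,C,w)$ satisfies
\begin{equation}\label{eq:balanced}
|W_{j,i}(B,T)-m(T)|\leq\Bigl(\frac12-\frac{i}{4R}\Bigr)\bigl(m(T)+2\lambda w\bigr).
\end{equation}
Lemma~\ref{lem:mix} gives $|W_{j,R}(B,T)-m(T)|\leq m(T)/4$, and hence the following.

\begin{observation}\label{obs:new}
Every reserve on $V_j$ is $(j,R)$-balanced.
\end{observation}

Write $\sigma_B(Z,C)=\sum_{z\in Z}|B(z)\cap C|$, so that $W_{j,0}(B,T)=\sigma_B(Z,C)$. Suppose that $B$ is $(j,0)$-balanced and $y\in V_j$. The tests of the first kind show that for all $Z\subseteq N(y)\cap V_j$ and all $C$,
\begin{equation}\label{eq:twosided}
\tfrac12p|Z||C|-\lambda(|Z|+|C|)\leq\sigma_B(Z,C)\leq\tfrac32p|Z||C|+\lambda(|Z|+|C|).
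\end{equation}
(This is trivial if $Z$ or $C$ is empty.) Adding up tests of the second kind shows that for all $C$,
\begin{equation}\label{eq:column}
\sigma_B(D(y),C)\geq\bigl(\tfrac12p|D(y)|-\lambda\bigr)|C|.
\end{equation}

An edge $uv$ with both ends in $V_j$ is \emph{$B$-rich} if $|B(u)\cap B(v)|\geq t$, and \emph{$B$-poor} otherwise.

\begin{clm}\label{clm:poor}
If $B$ is $(j,0)$-balanced, then each vertex of $V_j$ is an end of at most $5\lambda/p$ edges that are $B$-poor. Moreover, $5\lambda/p\leq h$.
\end{clm}
\begin{claimproof}
Let $Z$ be the set of vertices joined to $y\in V_j$ by $B$-poor edges. By~\eqref{eq:twosided} with $C=B(y)$,
\[
t|Z|\geq\sigma_B(Z,B(y))\geq\tfrac12ph|Z|-\lambda|Z|-\lambda h .
\]
Since $t+\lambda\leq\frac{3}{10}ph$, we get $\frac15ph|Z|\leq\lambda h$, which is the first assertion. The second follows from $ph\geq 4t\geq 5\lambda$.
\end{claimproof}

A \emph{$j$-state} consists of a partial coloring of $G$ and reserves $B_0,\ldots,B_R$ on $V_j$ such that:
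\begin{enumerate}
\item[(S1)] for each $z\in V_j$, the sets $B_0(z),\ldots,B_R(z)$ are pairwise disjoint subsets of $\Missing(z)$;
\item[(S2)] $B_i$ is $(j,i)$-balanced for $0\leq i\leq R$;
\item[(S3)] every uncolored edge has both ends in $V_j$ and is $B_0$-rich.
\end{enumerate}
The reserves form a queue. In each step we use up $B_0$, move the other reserves forward by one place, and append a new reserve at the back.

\subsection{Maximum degree at least $k+K\sqrt{k}\,(\ln k)^{5/2}$}

\begin{theorem}\label{thm:main}
Let $G$ be a $k$-degenerate graph of maximum degree $\Delta\geq 2$, and let $R$ and $h$ be defined from $\Delta$ as above. If $\Delta\geq k+(R+2)h$, then $\chi'(G)=\Delta$.
\end{theorem}
\begin{proof}
We show by induction on $j$ that a $j$-state exists for $1\leq j\leq n+1$. By (S3), an $(n+1)$-state has no uncolored edge, so this proves the theorem.

\begin{clm}\label{clm:start}
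There is a $1$-state.
\end{clm}
\begin{claimproof}
Leave all edges uncolored. Independently for each vertex $z$, choose a sequence of disjoint $h$-element sets of colors $B_0(z),\ldots,B_R(z)$ uniformly at random. Then (S1) holds, and each $B_i(z)$ is a uniformly random $h$-element set.

Let $T$ be a test of weight $w$. By~\eqref{eq:sum}, the mean of $W_{1,i}(B_i,T)$ is $m(T)$. Lemma~\ref{lem:chernoff} with $\varepsilon=1/4$ and $a=\lambda w/2$ shows that~\eqref{eq:balanced} fails for $B_i$ and $T$ with probability at most $2e^{-\lambda w/16}\leq 2\Delta^{-6w}$.

Let $uv$ be an edge. Given $B_0(u)$, the number $|B_0(u)\cap B_0(v)|$ is a sample sum with mean $ph\geq 4t$. Lemma~\ref{lem:chernoff} with $\varepsilon=1/2$ and $a=t$ shows that $uv$ is $B_0$-poor with probability at most $2e^{-t/4}\leq 2\Delta^{-6}$.

For each vertex $y$, consider the event that some $B_i$ fails a test at $y$ or some edge at $y$ is $B_0$-poor. By~\eqref{eq:union}, its probability is at most $\Delta^{-4}$. It is determined by the choices on $N(y)\cup\{y\}$, so it shares a variable with at most $\Delta^2$ other such events. Lemma~\ref{lem:lll} gives an outcome that satisfies (S2) and (S3).
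\end{claimproof}

Now let $j\leq n$, and fix a $j$-state with reserves $B_0,\ldots,B_R$. We abbreviate $\sigma_{B_0}$ to $\sigma$. The first task is to color the pivot edges at $v_j$. Some of them may already have colors, which we allow to change.

\begin{clm}\label{clm:pivot}
The edges from $v_j$ to $D(v_j)$ can all be colored properly, without changing any other edge, so that each such edge $v_jz$ either keeps its present color or receives a color from $B_0(z)$.
\end{clm}
\begin{claimproof}
Write $y=v_j$ and $D=D(y)$. By (S3), all edges from $y$ to earlier vertices are colored. Let $M$ be the set of colors not used on these edges. Then $|M|\geq|D|$ and $|M|\geq\Delta-k\geq 2h$.

For $z\in D$, let $A(z)\subseteq M$ consist of $B_0(z)\cap M$ together with the present color of $yz$, if it has one. It suffices to find distinct representatives for the sets $A(z)$. Suppose there are none. By Hall's theorem, there is a set $Z\subseteq D$ for which $A=\bigcup_{z\in Z}A(z)$ satisfies $|A|<|Z|$.

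We first show that $Z$ is large. Let $Z_1$ be the set of $z\in Z$ for which $yz$ is uncolored, and let $C_1=A\cap\Missing(y)$. The edges from $y$ to $Z\setminus Z_1$ have distinct colors, all in $A\setminus C_1$. Hence $|C_1|<|Z_1|$, and in particular $Z_1\neq\emptyset$. For $z\in Z_1$, the set $B_0(z)\cap B_0(y)$ lies in $C_1$ by (S1) and has at least $t$ elements by (S3). So~\eqref{eq:twosided} gives
\[
t|Z_1|\leq\sigma(Z_1,C_1)\leq\tfrac32p|Z_1|^2+2\lambda|Z_1|.
\]
It follows that $p|Z|\geq p|Z_1|\geq\frac23(t-2\lambda)\geq 4\lambda$.

Next let $C_2=M\setminus A$ and $Z_2=D\setminus Z$. Since $|M|\geq|D|$ and $|A|<|Z|$, we have $|C_2|>|Z_2|$. By the definition of $A$, we have $\sigma(Z,C_2)=0$. Using~\eqref{eq:twosided} and $\lambda\leq p|Z|/4$, we get
\[
0\geq\tfrac12p|Z||C_2|-\lambda|C_2|-\lambda|Z|\geq\tfrac14p|Z||C_2|-\lambda|Z|.
\]
Thus $p|C_2|\leq 4\lambda$, and so $|C_2|\leq h$. Therefore $|D|\geq|Z|>|M|-|C_2|\geq h$, which gives $p|D|\geq 4t$. Now~\eqref{eq:column} and~\eqref{eq:twosided} yield
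\[
(2t-\lambda)|C_2|\leq\sigma(D,C_2)=\sigma(Z_2,C_2)\leq\tfrac32p|C_2|^2+2\lambda|C_2|\leq 8\lambda|C_2|.
\]
This is impossible, as $C_2\neq\emptyset$ and $t=4000\lambda$.
\end{claimproof}

Color the pivot edges as in Claim~\ref{clm:pivot}. Every edge that is still uncolored has both ends in $V_{j+1}$ and is $B_0$-rich. At each $z\in V_{j+1}$, all colors of $B_1(z),\ldots,B_R(z)$ are still missing, and so are all but at most one of the colors of $B_0(z)$.

For each $z\in V_{j+1}$, each $0\leq i\leq R$ and each $\alpha\in B_i(z)\cap\Missing(z)$, attach a pendant edge of color $\alpha$ to $z$, and say that it has \emph{level} $i$. The enlarged graph is properly colored. In it, switch each $\pi_j$-chain independently with probability $1/2$. The coloring stays proper by Observation~\ref{obs:chains}.

For $1\leq i\leq R$, let $B'_{i-1}(z)$ be the set of new colors on the pendant edges of level $i$ at $z$. This defines reserves $B'_0,\ldots,B'_{R-1}$ on $V_{j+1}$. For an uncolored edge $uv$, let $L(uv)$ be the set of colors $\alpha$ such that both $u$ and $v$ have a pendant edge of level $0$ whose color is $\alpha$ both before and after the switches. Note that $L(uv)\subseteq B_0(u)\cap B_0(v)$.

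\begin{clm}\label{clm:switch}
There is an outcome in which $B'_i$ is $(j+1,i)$-balanced for $0\leq i\leq R-1$, and $|L(uv)|\geq 400\lambda$ for every uncolored edge $uv$.
\end{clm}
\begin{claimproof}
Fix $1\leq i\leq R$ and a $(j+1)$-test $T=(Z,C,w)$. Let $m=m(T)$ and $X=W_{j+1,i-1}(B'_{i-1},T)$. Each pendant edge of level $i$ at a vertex of $Z$ contributes a number in $[0,1]$ to $X$. Group these contributions by chains; an edge whose color is fixed by $\pi_j$ contributes a constant. By Observation~\ref{obs:chains}, this writes $X$ as a sum of independent variables with values in $[0,2]$.

By~\eqref{eq:step}, $\E X=W_{j,i}(B_i,T)$. As $T$ is also a $j$-test, (S2) gives $\E X\leq\frac32m+\lambda w$. Apply Lemma~\ref{lem:chernoff} with $\varepsilon=1/(6R)$ and $a=2\varepsilon\lambda w$. Except with probability at most $2e^{-\lambda w/(36R^2)}\leq 2\Delta^{-6w}$, we have
\[
|X-\E X|\leq\varepsilon\bigl(\tfrac32m+3\lambda w\bigr)=\frac{m+2\lambda w}{4R}.
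\]
Combined with~\eqref{eq:balanced} for $B_i$, this gives
\[
|X-m|\leq\Bigl(\frac12-\frac{i-1}{4R}\Bigr)(m+2\lambda w),
\]
which is what the test $T$ requires of $B'_{i-1}$.

Now fix an uncolored edge $uv$. Before the switches, at least $t-2$ colors appear on pendant edges of level $0$ at both $u$ and $v$. Each of them belongs to $L(uv)$ with probability at least $1/4$, so $\E|L(uv)|\geq(t-2)/4\geq 998\lambda$. The orbits of $\pi_j$ make independent contributions to $|L(uv)|$, each at most $2$. Lemma~\ref{lem:chernoff} with $\varepsilon=1/2$ and $a=99\lambda$ shows that $|L(uv)|<400\lambda$ with probability at most $2e^{-99\lambda/4}\leq 2\Delta^{-6}$.

For $y\in V_{j+1}$, consider the event that one of the new reserves fails a test at $y$, or some uncolored edge at $y$ has a list of fewer than $400\lambda$ colors. By~\eqref{eq:union}, its probability is at most $\Delta^{-4}$. It is determined by the choices for the chains that contain a pendant edge at a vertex of $N(y)\cup\{y\}$. There are at most $\Delta(\Delta+1)$ such chains. A chain, however long, contains at most two pendant edges, so it is used in this way by at most $2(\Delta+1)$ vertices $y$. Each event therefore shares a variable with at most $2\Delta(\Delta+1)^2\leq 3\Delta^3$ others. Since $4\cdot\Delta^{-4}\cdot 3\Delta^3\leq 1$, Lemma~\ref{lem:lll} applies.
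\end{claimproof}

Fix an outcome as in Claim~\ref{clm:switch}. Let $Q$ be the graph formed by the uncolored edges that are $B'_0$-poor. By Claim~\ref{clm:poor}, its maximum degree is at most $5\lambda/p$. Let $F$ be a set of edges of $Q$ at a vertex $y$, and let $Z$ be the set of their other ends, so that $p|Z|\leq 5\lambda$. For every set $C$ of colors, inequality~\eqref{eq:twosided} for the old reserve $B_0$ gives
\[
\sum_{e\in F}|L(e)\cap C|\leq\sigma(Z,C)\leq\tfrac{15}{2}\lambda|C|+\lambda(|Z|+|C|)\leq 9\lambda(|F|+|C|).
\]
As $400\lambda\geq 36\cdot 9\lambda$, Lemma~\ref{lem:lists} gives a proper edge coloring of $Q$ from the lists $L(e)$.

If $uv\in E(Q)$ receives the color $\alpha$, we \emph{fuse} the two pendant edges of color $\alpha$ at $u$ and $v$: that is, we delete them and color $uv$ with $\alpha$. Adjacent edges of $Q$ receive different colors, so no pendant edge is used twice and the coloring remains proper. Only pendant edges of level $0$ are used. Hence, once all remaining pendant edges are deleted, $B'_0(z),\ldots,B'_{R-1}(z)$ are pairwise disjoint subsets of $\Missing(z)$ for every $z\in V_{j+1}$.

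Next we undo the earlier fusions that are no longer needed, by uncoloring every $B'_0$-rich edge with both ends in $V_{j+1}$. An edge of $G$ is now uncolored exactly when it has both ends in $V_{j+1}$ and is $B'_0$-rich. Thus (S3) holds.

It remains to append a new reserve. A vertex $z\in V_{j+1}$ has at most $k$ neighbors outside $V_{j+1}$. By Claim~\ref{clm:poor}, it has at most $h$ colored edges inside $V_{j+1}$. Therefore
\[
|\Missing(z)|\geq\Delta-k-h\geq(R+1)h,
\]
and we can choose a set $B'_R(z)\subseteq\Missing(z)$ of $h$ colors that is disjoint from $B'_0(z),\ldots,B'_{R-1}(z)$. Now (S1) holds, and (S2) follows from Claim~\ref{clm:switch} and Observation~\ref{obs:new}. We have constructed a $(j+1)$-state.\hfill\qed
\end{proof}

\begin{corollary}\label{cor:degenerate}
There is an absolute constant $K$ such that, for every $k\geq 2$, every $k$-degenerate graph with $\Delta\geq k+K\sqrt{k}\,(\ln k)^{5/2}$ is of class 1. In particular, this holds for graphs of treewidth at most $k$.
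\end{corollary}
\begin{proof}
Take $K=8K_0$. If $\Delta\geq 2k$, then Vizing's result~\cite{Vizing65} applies. Otherwise $\ln\Delta\leq 2\ln k$, and~\eqref{eq:size} gives
\[
(R+2)h\leq K_0\sqrt{2k}\,(2\ln k)^{5/2}=K\sqrt{k}\,(\ln k)^{5/2}\leq\Delta-k.
\]
So Theorem~\ref{thm:main} applies.\hfill\qed
\end{proof}

\begin{corollary}
Every graph of class 2 with maximum degree $\Delta$ has a subgraph of minimum degree greater than $\Delta-K_0\sqrt{\Delta}\,(\ln\Delta)^{5/2}$.
\end{corollary}
\begin{proof}
Let $k$ be the largest minimum degree of a subgraph. The graph is $k$-degenerate and has $\Delta\geq 2$, so $k>\Delta-(R+2)h$ by Theorem~\ref{thm:main}. Now use~\eqref{eq:size}.\hfill\qed
\end{proof}

\subsection{Maximum degree less than $k+\sqrt{k}$}
The following counting obstruction is the reason for the term $\sqrt{k}$ in Conjecture~\ref{conj:bgl} (see~\cite{BGL}). It shows that both corollaries are sharp up to the logarithmic factor.

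\begin{observation}\label{obs:lower}
For every $k\geq 2$, there is a $k$-degenerate graph of class 2 with $\Delta\geq k+\sqrt{k}-2$.
\end{observation}
\begin{proof}
Choose $s\in\{\lceil\sqrt{k}\,\rceil-2,\ \lceil\sqrt{k}\,\rceil-1\}$ so that $k+s$ is even. Then $s\geq 0$ and $s^2<k$. Join every vertex of a clique of size $k$ to every vertex of an independent set of size $s+1$. The resulting graph is $k$-degenerate, has maximum degree $\Delta=k+s$, and has $\Delta+1$ vertices. Since $s(s+1)<\Delta$, its number of edges is
\[
\frac{\Delta(\Delta+1)}{2}-\frac{s(s+1)}{2}>\frac{\Delta^2}{2}.
\]
As $\Delta+1$ is odd, a matching has at most $\Delta/2$ edges. So $\Delta$ colors do not suffice.\hfill\qed
\end{proof}

Corollary~\ref{cor:degenerate} and Observation~\ref{obs:lower} together give the bounds announced in the introduction.

\begin{corollary}
For every $k\geq 2$, we have $k+\sqrt{k}-1\leq f(k)\leq k+\lceil K\sqrt{k}\,(\ln k)^{5/2}\rceil$. The rounding can be absorbed by increasing $K$, and $f(k)=k+k^{1/2+o(1)}$.
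\end{corollary}

\end{document}
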